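\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\kk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\V}{{\cal V}}
\newcommand{\D}{{\cal D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Meson Poles and the Peripheral Part of\\[4pt]
Deep Inelastic Rapidity Gap Events}

\vspace{30pt}
{\large\bf Abstract}
\end{center}

We obtain the exact pole contribution of a meson of any spin $J$ to diffractive parton distributions. The unpolarized structure function of the meson always enters the pole with a flux proportional to $x$, the momentum fraction lost by the proton. The term $x^{1-2J}$ multiplies only the highest spin multipole of the meson's partons ($b_1$ for the $\rho$ and $\omega$), which for $J\ge1$ carries zero momentum. A Reggeon can therefore have $t$-independent parton densities only if this term is absent for all its particles with $J\geq1$. We also find the meson flux in impact parameter for every spin. For Reggeized vector and tensor mesons, the region where this flux applies gives a rate that vanishes as $x\to0$.

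\bigskip
\centerline{PACS numbers: 13.60.Hb, 14.40.-n, 12.40.Nn}

\section{Introduction}

Picture the mesons that surround a proton, and let a highly virtual photon break up one of them far from the baryon. The baryon moves on almost undisturbed, and at HERA it is separated from the debris by a rapidity gap. Lu, Rivera and Schmidt \cite{LRS} proposed this as the origin of the observed gap events. They wrote the diffractive structure function as a sum of meson fluxes times unpolarized meson structure functions. Their fluxes behave as $x$, $1/x$ and $1/x^3$ for spins 0, 1 and 2, where $x$ is the momentum fraction lost by the proton.

These mesons are virtual, and what is defined independently of a model is their pole at $t=m^2$. Moreover, a meson emitted by a fast proton is strongly polarized even when the proton is not. In this paper we compute the pole exactly, for every spin $J$, every $x$ and every final baryon, and obtain four results.
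\begin{enumerate}
\item The pole is a finite sum over the spin multipoles of the meson's parton distributions, Eq.~(\ref{main}). The spin-averaged distribution has a flux proportional to $x$ for every $J$.
\item For $J\ge1$ the leading term at small $x$, Eq.~(\ref{lead}), has zero total momentum and no Mellin moments of order below $2J$. Unless it vanishes, it changes sign.
\item A Regge trajectory with such a nonzero term cannot be described by a flux times $t$-independent parton densities. If it has infinitely many such terms, no finite sum of these products describes it.
\item In impact parameter the same pole gives a positive flux, Eq.~(\ref{bflux}). For Reggeized mesons this flux applies only at distances that grow as $\ln(1/x)$, and that region cannot produce the $x$ dependence seen at HERA.
\end{enumerate}

Meson cloud calculations have used helicity-dependent fluxes for spin 1 \cite{HSS,BCS}. These depend on an off-shell prescription. Ref.~\cite{BCS} noted that the tensor structure function $b_1$ of the $\rho$ contributes, and expected it to be a small correction to the pion term. The usual description of gap events is instead the Ingelman--Schlein model \cite{IS}, in which the Pomeron and the Reggeon have $t$-independent parton densities. The HERA fits take the Reggeon densities from the pion \cite{HERA}. The study of Ref.~\cite{ANSS} for the Electron-Ion Collider frees their shape but keeps them independent of $t$. Ref.~\cite{LSS} derives a Regge factorization for gluonic exchange in effective field theory.

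Several of our tools are old. They are pole extrapolation \cite{CL}, the analysis of spin in the rest frame of a resonance \cite{GJ}, the multipole parton distributions and their moments \cite{JM,CK}, and the large-distance view of the pion cloud \cite{SW}. In hadronic reactions the triple-Regge limit is known to select the largest crossed-channel helicity flip \cite{BDW}, and such amplitudes obey superconvergence relations \cite{AFRF}. Result 2 is the partonic counterpart of these facts. To our knowledge the all-spin formulas for diffractive parton distributions, and the consequences listed above, are new.

\section{The Model}

We consider $\gamma^*+p(p)\to B(p')+X$, where $B$ is any baryon, and put $k=p-p'$ and $t=k^2$. The masses of the proton, of $B$ and of the meson are $M$, $M'$ and $m$, with $M<M'+m$. We use $a^\pm=a^0\pm a^3$ and the light-like vector $n$ with $n\cdot a=a^+$. Then $x=k^+/p^+$, and the struck parton carries a fraction $\beta$ of $k^+$. If $\kk$ is the transverse part of $k$ in a frame where $p$ has none,
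\begin{equation}
m^2-t=\frac{\kk^2+m_x^2}{1-x},\qquad m_x^2=(1-x)m^2+xM'^2-x(1-x)M^2 .
\label{kin}
\end{equation}

At leading twist the diffractive structure function $F_2^d$ is a convolution of the usual coefficient functions with diffractive parton distributions $D^i(\beta,x,t)$ \cite{fact}. At lowest order $F_2^d=\sum_ie_i^2\beta D^i$. We suppress the scale, and often the parton label $i$. Each distribution is a squared norm,
\begin{equation}
D=\frac{x}{16\pi^2}\,\|A(\kk)\|^2 ,
\label{norm}
\end{equation}
where $A$ is the amplitude to remove the parton and leave $B$ and a remnant. The norm includes the average $\frac12\sum_{s,s'}$ over the light-front helicities of the proton and of $B$. It also includes the sum over states of the parton and remnant. We label these states by their momenta relative to $k$, so that the space in which $A$ lies does not depend on $\kk$.

Our one assumption in this section is that of every meson exchange model \cite{CL}. The amplitude continues analytically in $\kk$ to the meson mass shell, where it has a pole with factorized residue:
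\begin{equation}
A_{s's}(\kk)=\sum_{\lambda=-J}^{J}\frac{\Gamma_{s's\lambda}(\kk)\,\psi_\lambda}{m^2-t}+\hbox{regular terms},\qquad
\Gamma_{s's\lambda}=V_{s's}^{\nu_1\dots\nu_J}\,\epsilon^*_{\lambda,\nu_1\dots\nu_J}.
\label{pole}
\end{equation}
As in Ref.~\cite{LRS}, this neglects the meson width. Here $V$ is the most general on-shell baryon vertex, a polynomial in the momenta between baryon spinors. Form factors equal 1 at the pole and affect only the regular terms.

The vector $\psi_\lambda$ is the amplitude to remove the parton from a real meson of helicity $\lambda$. Rotations about the $z$ axis and parity give
\begin{equation}
\langle\psi_\lambda,\psi_{\lambda'}\rangle=\delta_{\lambda\lambda'}\,q_\lambda(\beta),\qquad q_\lambda=q_{-\lambda},
\end{equation}
where $q_\lambda$ is the parton distribution of that meson, summed over parton helicity. Norms are taken with an ultraviolet regulator. Renormalization is the same convolution in $\beta$ for $D$ and for $q_\lambda$, so the pole formulas below also hold in the $\overline{\rm MS}$ scheme.

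\subsection{Mesons of any spin}

The analytic continuation of $\|A(\kk)\|^2$ is $\langle A(\bar\kk),A(\kk)\rangle$, where the bar denotes complex conjugation. Thus $D$ has a double pole with coefficient
\begin{equation}
R(\beta,x)\equiv\lim_{t\to m^2}(m^2-t)^2D=\frac{x}{16\pi^2}\sum_\lambda T_\lambda\,q_\lambda(\beta),
\label{R}
\end{equation}
\begin{equation}
T_\lambda=\frac12\sum_{s,s'}\Gamma_{s's\lambda}(\kk)\,\overline{\Gamma_{s's\lambda}(\bar\kk)},\qquad \kk^2=-m_x^2 .
\label{T}
\end{equation}
Interference with other exchanges gives at most a simple pole, so it does not enter $R$.

The sum over baryon spins in Eq.~(\ref{T}) produces a Lorentz tensor that is a polynomial in $p$ and $k$. We evaluate it in the meson rest frame. This frame is reached by a complex transverse boost and a boost along $z$, neither of which changes light-front helicities. There $\lambda$ is the eigenvalue of $J_z$ and $p^+=m/x$, so
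\begin{equation}
p^0=\frac{M^2+m^2-M'^2}{2m},\qquad \vec p^{\,2}=(p^0)^2-M^2,\qquad p_z=\frac mx-p^0 .
\label{rest}
\end{equation}
Notice that $\vec p^{\,2}$ is fixed by the masses, while $p_z$ grows as $1/x$.

Contraction with the polarization tensors gives a matrix $H_{\lambda\lambda'}(\vec p\,)$ with $T_\lambda=H_{\lambda\lambda}$. It is a polynomial in $\vec p$ and is covariant under rotations. Expand it in irreducible tensor operators of rank $L=0,\dots,2J$. By covariance, the coefficient of rank $L$ is the solid harmonic of degree $L$ in $\vec p$, times a function of $\vec p^{\,2}$. Only the component with zero projection has diagonal elements, and the Wigner--Eckart theorem gives
\begin{equation}
T_\lambda=\frac1{2J+1}\sum_{L=0}^{2J}a_L\,C_{L\lambda}\,\Pi_L(x),\qquad
\Pi_L=|\vec p\,|^LP_L\!\left(\frac{p_z}{|\vec p\,|}\right).
\label{TL}
\end{equation}
Here $C_{L\lambda}=\langle J\lambda;L0|J\lambda\rangle$, $|\vec p\,|$ is either square root of $\vec p^{\,2}$, and the constants $a_L$ do not depend on $x$. The function $\Pi_L$ is a polynomial in $1/x$ of degree exactly $L$.

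Since $C_{L,-\lambda}=(-1)^LC_{L\lambda}$, the odd ranks cancel in Eq.~(\ref{R}). We arrive at our main formula:
\begin{equation}
\boxed{\;R(\beta,x)=\frac{x}{16\pi^2}\sum_{L=0,2,\dots,2J}a_L\,\Pi_L(x)\,q^{(L)}(\beta)\;}
\label{main}
\end{equation}
where
\begin{equation}
q^{(L)}=\frac1{2J+1}\sum_\lambda C_{L\lambda}\,q_\lambda
\end{equation}
are the multipole distributions of Ref.~\cite{JM}, up to normalization.

To find $a_L$, let $h_\lambda$ be the value of $H_{\lambda\lambda}$ when $\vec p$ points along $z$. The orthogonality relation $\sum_\lambda C_{L\lambda}C_{L'\lambda}=\delta_{LL'}(2J+1)/(2L+1)$ gives
\begin{equation}
a_L|\vec p\,|^L=(2L+1)\sum_\lambda C_{L\lambda}h_\lambda .
\label{aL}
\end{equation}
In particular, $a_0=\sum_\lambda T_\lambda$ is the squared on-shell vertex summed over meson spins. The spin-averaged distribution $q^{(0)}$ therefore appears with the flux $xa_0/16\pi^2$, whatever the spin.

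\subsection{The small $x$ limit}

On the mass shell we write $k_1\pm ik_2=im_x\zeta^{\pm1}$, with $\zeta$ complex. Rotations about $z$ change the phase of $\zeta$ and fix the form
\begin{equation}
\Gamma_{s's\lambda}=\gamma_{s's\lambda}(x)\,\zeta^{\ell},\qquad \ell=s-s'-\lambda .
\label{gam}
\end{equation}
The point $\bar\kk$ corresponds to $-1/\bar\zeta$, so that
\begin{equation}
T_\lambda=\frac12\sum_{s,s'}(-1)^\ell\,|\gamma_{s's\lambda}|^2 .
\label{signs}
\end{equation}

With ${\bf e}_\pm=\mp(1,\pm i)/\sqrt2$, the light-front polarization vectors are
\begin{equation}
\varepsilon^*_\pm={\bf e}^*_\pm+({\bf e}^*_\pm\cdot\kk)\frac{n}{k^+},\qquad
\varepsilon^*_0=\frac km-m\frac n{k^+}.
\end{equation}
They generate the spin $J$ tensors through
\begin{equation}
\left(w\varepsilon_+^*+\sqrt2\,\varepsilon_0^*+w^{-1}\varepsilon_-^*\right)^{\otimes J}
=\sum_\lambda\binom{2J}{J+\lambda}^{1/2}w^\lambda\,\epsilon^*_\lambda .
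\label{gen}
\end{equation}
Now let $x\to0$ at fixed $p$ and $\zeta$. The momenta $p'$ and $k$ stay finite, and so does $V$. The vector in parentheses becomes
\begin{equation}
-\frac{m}{\sqrt2}\left(y+2+y^{-1}\right)\frac{n}{xp^+}+O(1),\qquad y=\frac{iw}\zeta .
\end{equation}
Define constants $v_{s's}$ by $V^{+\dots+}_{s's}/(p^+)^J=v_{s's}\zeta^{s-s'}$ at $x=0$. Using $(y+2+y^{-1})^J=\sum_\lambda\binom{2J}{J+\lambda}y^\lambda$ and comparing powers of $w$, we get
\begin{equation}
|\gamma_{s's\lambda}|^2=x^{-2J}\left(\frac{m^2}2\right)^{J}\binom{2J}{J+\lambda}|v_{s's}|^2+O(x^{1-2J}).
\label{gsmall}
\end{equation}
Equations (\ref{R}) and (\ref{signs}) then give
\begin{equation}
R=x^{1-2J}\,\frac{\V}{16\pi^2}\left(\frac{m^2}2\right)^J\Delta_J(\beta)+O(x^{2-2J}),
\label{lead}
\end{equation}
where
\begin{equation}
\Delta_J=\sum_\lambda(-1)^\lambda\binom{2J}{J+\lambda}q_\lambda,\qquad
\V=\frac12\sum_{s,s'}(-1)^{s-s'}|v_{s's}|^2 .
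\end{equation}
Since $C_{2J,\lambda}\propto(-1)^\lambda\binom{2J}{J+\lambda}$, the function $\Delta_J$ is a multiple of the highest multipole $q^{(2J)}$.

\subsection{Pion, vector and tensor meson distributions}

For the neutral pion, $a_0=-g_{\pi NN}^2m^2$, and Eq.~(\ref{main}) is the pole of the familiar flux. For a meson of natural parity with $J\ge1$, and $B$ a nucleon, the general vertex is
\begin{equation}
V^{\nu_1\dots\nu_J}=\bar u(p')\Big[g\gamma^{\nu_1}+\frac{f}{2M}\,i\sigma^{\nu_1\tau}(p'-p)_\tau\Big]u(p)\,P^{\nu_2}\cdots P^{\nu_J},
\end{equation}
with $P=p+p'$ and isospin factors included in $g$ and $f$. Put
\begin{equation}
G_M=g+f,\qquad G_E=g+\frac{fm^2}{4M^2},\qquad \Omega=g^2-\frac{f^2m^2}{4M^2}.
\end{equation}
For $J=1$ the spin-averaged tensor is $G_M^2(m^2g^{\nu\tau}-k^\nu k^\tau)+\Omega P^\nu P^\tau$. In the meson rest frame $\vec P=2\vec p$ and $4\vec p^{\,2}=m^2-4M^2$. This gives $h_0=-4M^2G_E^2$ and $h_{\pm1}=-m^2G_M^2$.

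For higher $J$, Eq.~(\ref{gen}) shows that the extra factors of $P$ multiply $h_0$ by
\[
Z_J=2^J\binom{2J}{J}^{-1}(m^2-4M^2)^{J-1},
\]
and $h_{\pm1}$ by $Z_J(J+1)/2J$. All other $h_\lambda$ vanish. For even $L$ one has $C_{L1}/C_{L0}=1-L(L+1)/[2J(J+1)]$, so Eq.~(\ref{aL}) becomes
\begin{equation}
a_L|\vec p\,|^L=-(2L+1)\,C_{L0}\,Z_J\left[4M^2G_E^2+\frac{2J(J+1)-L(L+1)}{2J^2}\,m^2G_M^2\right].
\label{closed}
\end{equation}
The matrix elements of $\gamma^+$ and $\sigma^{+\tau}$ give $\V=4^J\Omega$.

{\bf (a) Vector mesons}: For the $\omega$ and $\rho$,
\begin{align}
R=\frac{x}{16\pi^2}\bigg\{&-\left(4M^2G_E^2+2m^2G_M^2\right)\frac{q_0+2q_1}{3}\nonumber\\
&+\Omega\left[\frac{m^2(2-x)^2}{x^2}+\frac{4M^2-m^2}3\right](q_0-q_1)\bigg\}.
\label{vector}
\end{align}
The difference $q_0-q_1$ is the distribution that defines $b_1$. For the $\omega$, with $f=0$ and $x=0.01$, its coefficient is about $5\times10^3$ times that of the unpolarized distribution in magnitude.

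The $1/x$ fluxes of Ref.~\cite{LRS} have only a simple pole at $t=m^2$, in agreement with Eq.~(\ref{vector}) for $q_0=q_1$. A simple pole of $D$ also receives contributions from the regular terms of Eq.~(\ref{pole}). Those fluxes are therefore not fixed by the properties of real mesons.

{\bf (b) Spin 2 mesons}: For the $f_2$ and $a_2$, Eq.~(\ref{closed}) gives all three multipoles. The leading term is
\begin{equation}
R=\frac{\Omega\,m^4}{2\pi^2x^3}\,(3q_0-4q_1+q_2)+O(x^{-2}),
\end{equation}
whether one uses Eq.~(\ref{closed}) or Eq.~(\ref{lead}). It vanishes for helicity-independent distributions. The $1/x^3$ flux of Ref.~\cite{LRS} contains the factor $\frac12+2t/m^2+t^2/m^4$, which equals $7/2$ at the pole. That flux is thus incompatible with the exchange of a spin 2 particle.

\subsection{Meson distributions in impact parameter}

Let $\tilde A(\bb)=\int d^2\kk\,e^{i\kk\cdot\bb}A(\kk)/(2\pi)^2$, so that $\bb$ is the transverse separation between the exchanged system and $B$. By Eq.~(\ref{kin}) and Parseval's theorem,
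\begin{equation}
\int dt\,D=\int d^2\bb\;\D,\qquad \D=\frac{x}{4\pi(1-x)}\|\tilde A(\bb)\|^2 .
\end{equation}

In the pole term we may replace $\zeta^\ell$ by $[(k_1\pm ik_2)/im_x]^{|\ell|}$, with the sign of $\ell$. Any other polynomial with the same on-shell value differs from this one by a multiple of $\kk^2+m_x^2$, and so changes the transform only at $\bb=0$. The transform of $1/(\kk^2+m_x^2)$ is $K_0(m_xb)/2\pi$. If $\phi$ is the azimuth of $\bb$, then for $j\ge0$
\[
(\partial_1\pm i\partial_2)^jK_0(m_xb)=(-m_x)^je^{\pm ij\phi}K_j(m_xb).
\]
Hence, for $b>0$,
\begin{equation}
\tilde A^{\rm pole}_{s's}=\frac{1-x}{2\pi}\sum_\lambda\gamma_{s's\lambda}\,e^{i\ell\phi}K_\ell(m_xb)\,\psi_\lambda ,
\label{Ab}
\end{equation}
\begin{equation}
\D^{\rm pole}=\frac{x(1-x)}{32\pi^3}\sum_{s,s',\lambda}|\gamma_{s's\lambda}|^2K_\ell^2(m_xb)\,q_\lambda(\beta).
\label{bflux}
\end{equation}
This is the equivalent meson approximation for any spin and any $x$. It involves no form factor and no off-shell prescription. The flux outside a radius $b_0$ follows from
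\begin{equation}
\int_{b>b_0}d^2\bb\,K_\ell^2(m_xb)=\pi b_0^2\left[K_{\ell-1}K_{\ell+1}-K_\ell^2\right](m_xb_0).
\label{lommel}
\end{equation}

For the $\omega$ at small $x$, Eq.~(\ref{gsmall}) gives
\[
\D^{\rm pole}=\frac{g^2m^2}{4\pi^3x}\left[K_1^2(mb)\,q_1+K_0^2(mb)\,q_0\right],
\]
whose first term has the Weizs\"acker--Williams form. For any $J$, at small $x$ and large $b$, the helicities have the binomial weights $4^{-J}\binom{2J}{J+\lambda}$. These are the weights of a spin fully aligned along a transverse axis.

Equations (\ref{signs}) and (\ref{bflux}) contain the same numbers $|\gamma|^2$, and only the first has the sign $(-1)^\ell$. This is how one pole gives both a positive cloud in $\bb$ and an alternating sum in $t$.

\subsection{Parton distributions in mesons}

The moment of order $N$ of a quark flavor is $\int_0^1d\beta\,\beta^{N-1}[q+(-1)^N\bar q]$, with $N\ge1$, where $\bar q$ is the antiquark distribution. For the gluon it is $\int_0^1d\beta\,\beta^{N-1}q^g$, with $N$ even. As usual, we take the valence numbers and momentum fractions to be finite.

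Each moment of $q_\lambda$ is the expectation value of a component of a local tensor operator with $N$ indices. In the meson rest frame such an operator contains angular momenta of at most $N$. By the Wigner--Eckart theorem, its dependence on $\lambda$ is a combination of the $C_{L\lambda}$ with $L\le N$. Orthogonality gives the known rule \cite{JM}
\begin{equation}
\hbox{the moment of order $N$ of $q^{(L)}$ vanishes if $N<L$.}
\label{rule}
\end{equation}
In addition, the partons carry the whole momentum in each helicity state, so
\begin{equation}
\sum_i\int_0^1d\beta\,\beta\,q^{i(L)}=\delta_{L0}.
\label{mom}
\end{equation}
For $J=1$ these are the $b_1$ sum rules of Ref.~\cite{CK}.

It follows that the valence part of $q^{(L)}$ either vanishes or changes sign at least $L/2$ times. Suppose that it changes sign only at $\beta_1,\dots,\beta_j$, with $j<L/2$. Its product with $\prod_a(\beta^2-\beta_a^2)$ then has a constant sign. By Eq.~(\ref{rule}) this product integrates to zero, so it vanishes.

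\section{Results}

{\bf (a) Sum rules at the pole}: Equations (\ref{main}) and (\ref{mom}) give, for every spin and every $x$,
\begin{equation}
\sum_i\int_0^1d\beta\,\beta\,R^i(\beta,x)=\frac{a_0}{16\pi^2}\,x .
\label{sum}
\end{equation}
By Eq.~(\ref{rule}), the moment of order $N$ of $R/x$ is a polynomial in $1/x$ of degree at most $\min(N,2J)$.

The coefficient of each power $x^0,x^{-1},\dots,x^{1-2J}$ in $R$ thus has zero total momentum, and either vanishes or takes both signs. The valence part of the leading coefficient vanishes or has at least $J$ sign changes. For $J\ge2$ the leading coefficient carries zero momentum in each quark flavor and in gluons separately. Its contribution to $\int_0^1d\beta\,F_2^d$, which involves only moments with $N=2$, is then zero to all orders in $\alpha_s$.

Consequently, {\it a flux times non-negative parton densities cannot have the correct double pole if that pole grows faster than $x$ as $x\to0$.}

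The $\Pi_L$ have different degrees, so the $x$ dependence of $R$ determines every multipole with $a_L\neq0$. Measuring the spin structure of the $\rho$ in tagged scattering was suggested in Ref.~\cite{Best}, and Ref.~\cite{RQCD} pointed to the difficulty of the analytic continuation. Equation (\ref{vector}) supplies the required relation for $b_1$, with unpolarized beams. In practice the extrapolation to $t=m_\rho^2$ is a long one.

{\bf (b) Regge factorization}: A Regge trajectory $\alpha(t)$ contributes to $D^i$ a term $x^{1-2\alpha(t)}r^i(\beta,t)$. In the zero-width approximation $r^i$ is analytic near the real $t$ axis, apart from the particle poles. If a particle of spin $J=\alpha(m^2)$ lies on the trajectory, this term supplies the leading power in Eq.~(\ref{lead}):
\begin{equation}
\lim_{t\to m^2}(m^2-t)^2\,r^i(\beta,t)=\frac{\V}{16\pi^2}\left(\frac{m^2}2\right)^J\Delta_J^i(\beta).
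\label{regge}
\end{equation}
Suppose that, on some interval of physical $t$,
\begin{equation}
r^i(\beta,t)=\sum_{a=1}^{S}\varphi_a(t)\,Q_a^i(\beta),
\label{ansatz}
\end{equation}
with arbitrary functions $\varphi_a$, and densities $Q_a$ whose moments exist. We claim the following.
\begin{itemize}
\item[(i)] {\it If $S=1$ and $Q_1$ has nonzero total momentum, then $\V\Delta_J=0$ for every particle on the trajectory with $J\ge1$.}
\item[(ii)] {\it For any finite $S$, $\V\Delta_J=0$ for every particle of sufficiently high spin.}
\end{itemize}

To prove this, let $W$ be the span of the $Q_a$. Take any test function of $\beta$ and $i$ that is orthogonal to $W$. Its integral against $r$ is analytic in $t$ and vanishes on an interval, so it vanishes identically. The test function is therefore orthogonal to the residue (\ref{regge}). Since $W$ is finite dimensional, we conclude that $\V\Delta_J\in W$.

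In case (i), $\V\Delta_J$ is a multiple of $Q_1$. By Eq.~(\ref{mom}) it has zero momentum, so the multiple is zero.

In case (ii), let $W_J$ be the subspace of $W$ on which all moments of order $N<2J$ vanish. It contains $\V\Delta_J$ by Eq.~(\ref{rule}). The $W_J$ decrease with $J$, so they eventually equal their intersection. For an element of the intersection, $q-\bar q$, $\beta(q+\bar q)$ and $\beta q^g$ are orthogonal to all polynomials in $\beta^2$. They vanish by the Weierstrass theorem. Hence $W_J=0$ for large $J$, which completes the proof.

For the $\rho$, $\V=4\Omega$ vanishes only if $|f/g|=2M/m\approx2.4$, whereas the Bonn potential has $f/g=6.1$ \cite{Bonn}. Parton densities of the $\rho$ trajectory that are independent of $t$ would thus require $q_0=q_1$ in the $\rho$, for every parton and every $\beta$. No symmetry demands this, although we have not proved that it fails. The quenched lattice calculation of Ref.~\cite{Best} finds $0.0145(32)$ for the third moment of $q_0-q_1$ at its largest quark mass, where the $\rho$ is stable. Its chirally extrapolated value is compatible with zero. The second moment is computed with dynamical quarks in Ref.~\cite{RQCD}.

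There is no conflict with positivity once the shape may depend on $t$. For example,
\begin{equation}
\sum_\lambda\binom{2J}{J+\lambda}\left(\frac{-t}{m^2}\right)^{|\lambda|}q_\lambda(\beta)
\label{interp}
\end{equation}
is non-negative for $t\le0$ and equals $\Delta_J$ at $t=m^2$.

The same argument bears on the momentum sum rule for the Pomeron. This has been questioned because the Pomeron is not a particle \cite{Land}, and its normalization has been discussed by comparison with a scalar pole \cite{CHPWW}. If the trajectory passes through a tensor glueball, Eqs.~(\ref{rule}) and (\ref{regge}) show that the quark and gluon momenta of the residue are both zero. Even at the particle pole, the sum cannot be normalized to one.

{\bf (c) Size of the peripheral contribution}: For an elementary meson, Eq.~(\ref{bflux}) gives a rate proportional to $x^{1-2J}$ outside a fixed radius. Real mesons lie on trajectories with slope $\alpha'=\alpha'(m^2)>0$. It is well known that Regge exchange is then diffusive at moderate $b$, and has a Yukawa tail only at large $b$ \cite{diff}. We use this to bound the part of the rate that the pole describes.

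Let $A$ be the amplitude in a channel whose lightest exchange is the meson. Fix $\beta$, with some $q_\lambda(\beta)>0$ and some $v_{s's}\ne0$. We assume Regge behavior in the following form. For each $\kappa<m$ close to $m$, and for small $x$, $A$ is analytic for $|{\rm Im}\,\kk|\le\kappa$ and
\begin{equation}
\int d^2\kk\,\|A(\kk+i{\bf c})\|\le C_\kappa\,x^{-\alpha(\kappa^2)}\qquad\hbox{for real $\bf c$ with }|{\bf c}|\le\kappa .
\label{rb}
\end{equation}
Call $\bb$ {\it peripheral} if $\|\tilde A-\tilde A^{\rm pole}\|\le\frac12\|\tilde A^{\rm pole}\|$. Then, for every $\eta>0$ and small enough $x$, all peripheral points satisfy
\begin{equation}
b\ge(2m\alpha'-\eta)\ln(1/x),
\label{radius}
\end{equation}
and their total contribution obeys
\begin{equation}
\int_{\rm peripheral}d^2\bb\;\D\le C_\eta\;x^{\,1-2J+4m^2\alpha'-\eta}.
\label{bound}
\end{equation}

For the proof, shift the Fourier integral by ${\bf c}=\kappa\bb/b$. This gives
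\[
\|\tilde A\|\le C_\kappa\,x^{-\alpha(\kappa^2)}e^{-\kappa b}.
\]
On the other hand, Eqs.~(\ref{gsmall}) and (\ref{Ab}), with $K_\ell\ge K_0$ and $m_x=m+O(x)$, give
\[
\|\tilde A^{\rm pole}\|\ge c_\delta\,x^{-J}e^{-(m+\delta)b}
\]
for any $\delta>0$ and small $x$, with $c_\delta>0$. At a peripheral point $\|\tilde A\|\ge\frac12\|\tilde A^{\rm pole}\|$, so
\[
(m+\delta-\kappa)\,b\ge\left[J-\alpha(\kappa^2)\right]\ln(1/x)-{\rm const}.
\]
As $\kappa\to m$, the ratio $[J-\alpha(\kappa^2)]/(m-\kappa)$ tends to $2m\alpha'$. Choosing first $\kappa$ and then $\delta$ proves Eq.~(\ref{radius}).

At a peripheral point we also have $\D\le\frac94\D^{\rm pole}$. By Eqs.~(\ref{gsmall}) and (\ref{lommel}), the integral of $\D^{\rm pole}$ over $b>b_0$ is at most $Cx^{1-2J}e^{-2m_xb_0}$ when $m_xb_0\ge1$. Taking $b_0$ from Eq.~(\ref{radius}), and redefining $\eta$, proves Eq.~(\ref{bound}).

With $\alpha'=0.9~{\rm GeV}^{-2}$, the power in Eq.~(\ref{bound}) is about $x^{1.2}$ for the $\omega$ and $\rho$, and $x^{2.9}$ for the $f_2$. The HERA data grow roughly as $x^{-1.2}$ \cite{HERA}. The region described by these meson poles therefore cannot account for the observed $x$ dependence.

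\section{Conclusions}

We have found the exact contribution of a meson pole of arbitrary spin to diffractive parton distributions, both in $t$ and in impact parameter. For $J\ge1$, the terms of the double pole that dominate at small $x$ measure how the partons depend on the meson's helicity, and they carry no net momentum. The positive cloud of the peripheral picture exists at large distances. For Reggeized vector and tensor mesons, however, its contribution decreases as $x\to0$.

The pole formulas and sum rules rest on Eq.~(\ref{pole}) alone. The statements on factorization also use Eq.~(\ref{regge}), and the bound on the peripheral rate uses Eq.~(\ref{rb}). We have made no fit, and we have not determined how strongly the Reggeon densities vary over the measured range of $t$. They cannot be exactly independent of $t$ unless the highest multipoles decouple. Equation (\ref{interp}) offers a simple form with the correct pole, which could be tested with tagged baryons at the Electron-Ion Collider.

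\begin{thebibliography}{99}

\bibitem{LRS} H.~J.~Lu, R.~Rivera and I.~Schmidt, ``Peripheral Meson Model of Deep Inelastic Rapidity Gap Events'', arXiv preprint (June 1999).

\bibitem{HSS} H.~Holtmann, A.~Szczurek and J.~Speth, Nucl. Phys. {\bf A596}, 631 (1996); S.~Kumano and M.~Miyama, Phys. Rev. {\bf D65}, 034012 (2002).

\bibitem{BCS} F.~Bissey, F.-G.~Cao and A.~I.~Signal, hep-ph/0512286.

\bibitem{IS} G.~Ingelman and P.~E.~Schlein, Phys. Lett. {\bf B152}, 256 (1985).

\bibitem{HERA} A.~Aktas et al. (H1), Eur. Phys. J. {\bf C48}, 715 (2006); S.~Chekanov et al. (ZEUS), Nucl. Phys. {\bf B831}, 1 (2010). For a review see A.~M.~Cooper-Sarkar and P.~R.~Newman, arXiv:2610.26393.

\bibitem{ANSS} N.~Armesto, P.~R.~Newman, W.~S\l omi\'nski and A.~M.~Sta\'sto, arXiv:2406.02227.

\bibitem{LSS} K.~Lee, S.~T.~Schindler and I.~W.~Stewart, arXiv:2508.10231.

\bibitem{CL} G.~F.~Chew and F.~E.~Low, Phys. Rev. {\bf 113}, 1640 (1959); J.~D.~Sullivan, Phys. Rev. {\bf D5}, 1732 (1972).

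\bibitem{GJ} K.~Gottfried and J.~D.~Jackson, Nuovo Cim. {\bf 33}, 309 (1964).

\bibitem{JM} R.~L.~Jaffe and A.~Manohar, Nucl. Phys. {\bf B321}, 343 (1989); P.~Hoodbhoy, R.~L.~Jaffe and A.~Manohar, Nucl. Phys. {\bf B312}, 571 (1989).

\bibitem{CK} A.~V.~Efremov and O.~V.~Teryaev, Sov. J. Nucl. Phys. {\bf 36}, 557 (1982); F.~E.~Close and S.~Kumano, Phys. Rev. {\bf D42}, 2377 (1990).

\bibitem{SW} M.~Strikman and C.~Weiss, Phys. Rev. {\bf D80}, 114029 (2009).

\bibitem{BDW} R.~C.~Brower, C.~E.~DeTar and J.~H.~Weis, Phys. Rep. {\bf 14}, 257 (1974).

\bibitem{AFRF} V.~de~Alfaro, S.~Fubini, G.~Rossetti and G.~Furlan, Phys. Lett. {\bf 21}, 576 (1966).

\bibitem{fact} L.~Trentadue and G.~Veneziano, Phys. Lett. {\bf B323}, 201 (1994); A.~Berera and D.~E.~Soper, Phys. Rev. {\bf D53}, 6162 (1996); J.~C.~Collins, Phys. Rev. {\bf D57}, 3051 (1998).

\bibitem{Best} C.~Best et al., hep-lat/9703014, Sec.~1 and Table~2.

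\bibitem{RQCD} M.~L\"offler et al. (RQCD), arXiv:2108.07544.

\bibitem{Bonn} R.~Machleidt, Adv. Nucl. Phys. {\bf 19}, 189 (1989).

\bibitem{Land} P.~V.~Landshoff, hep-ph/9505254.

\bibitem{CHPWW} J.~C.~Collins, J.~Huston, J.~Pumplin, H.~Weerts and J.~J.~Whitmore, hep-ph/9406255.

\bibitem{diff} See for example E.~Levin, hep-ph/9710546; S.~Caron-Huot, Z.~Komargodski, A.~Sever and A.~Zhiboedov, arXiv:1607.04253, App.~A.3.

\end{thebibliography}
\end{document}
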